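\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Westervelt equation with rough temperature]{Well-posedness of the non-isothermal Westervelt equation with rough temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Westervelt equation with temperature-dependent coefficients, coupled to the Pennes equation, in any dimension. The known $L_p$-$L_q$-theory needs a continuous temperature and acoustic data whose smallness depends on that temperature. For $p,q\ge2$ we remove the continuity condition and show that, for bounded Lipschitz coefficients, the smallness threshold is independent of the thermal data. We also solve the problem locally for large data, with a continuation criterion that involves no derivatives. Finally, for $d,q\ge2$, we determine up to endpoints the norms of the initial data in which a uniform threshold exists. The main tool is maximal regularity in Morrey spaces for strongly damped wave equations with measurable coefficients.
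\end{abstract}

\maketitle

\section{Introduction}

Tissue that absorbs ultrasound warms up, and this changes its acoustic parameters. The feedback is modelled by coupling the Westervelt equation for the pressure $u$ to the Pennes equation for the temperature $\theta$:
\begin{equation}\label{eq:WP}
\begin{aligned}
u_{tt}-c^2(\theta)\Delta u-b(\theta)\Delta u_t&=k(\theta)(u^2)_{tt}&&\text{in }(0,T)\times\Omega,\\
\theta_t-\kappa\Delta\theta+m(\theta-\theta_a)&=\beta u_t^2&&\text{in }(0,T)\times\Omega,\\
(\cB_ju,\cB_\ell\theta)&=(g_j,h_\ell)&&\text{on }(0,T)\times\partial\Omega,\\
(u,u_t,\theta)(0)&=(u_0,u_1,\theta_0)&&\text{in }\Omega.
\end{aligned}
\end{equation}
Here $T<\infty$, $\Omega\subset\R^d$ is a bounded $C^2$-domain, and $\kappa,m,\beta,\theta_a$ are positive constants. The functions $c$, $b$ and $k$ are the sound speed, the sound diffusivity and the coefficient of nonlinearity. We take $j,\ell\in\{0,1\}$, where $\cB_0$ is the trace and $\cB_1$ the normal derivative. The first equation is parabolic in $u_t$ where $1-2k(\theta)u>0$.

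For constant $b$ and $d\le3$, Nikoli\'c and Said-Houari \cite{NS1,NS2} solved systems of this type by energy methods; variants are treated in \cite{BS,CNS}. Wilke \cite[Theorem 1.1]{Wil} admitted variable $b$ and every $d$, and obtained solutions in
\begin{align*}
\E_1^u&=W_p^2((0,T);L_q(\Omega))\cap W_p^1((0,T);W_q^2(\Omega)),\\
\E_1^\theta&=W_r^1((0,T);L_s(\Omega))\cap L_r((0,T);W_s^2(\Omega)).
\end{align*}
He assumes that $d/q<2$, that the acoustic data are smaller than some $\delta$, and that
\begin{equation}\label{eq:old}
\frac2r+\frac ds<2.
\end{equation}
Condition \eqref{eq:old} makes the leading coefficient $b(\theta)$ continuous. His statement displays only the dependence of $\delta$ on $T$, but the proof applies the implicit function theorem at the given thermal data, so $\delta$ depends on these as well. The obstacle to removing either restriction is that maximal $L_p$-regularity fails in general for measurable coefficients, even if $d=1$; see \cite{Kry} and also \cite{DL}. We remove both by working in a Morrey space.

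We use the data of \cite{Wil}. Assume $1-j/2-1/2q\neq1/p$ and $1-\ell/2-1/2s\ne1/r$. The data are called \emph{admissible} if
\begin{gather*}
u_0\in W_q^2(\Omega),\qquad u_1\in B_{qp}^{2-2/p}(\Omega),\qquad\theta_0\in B_{sr}^{2-2/r}(\Omega),\\
g_j\in Y_j:=F_{pq}^{2-j/2-1/2q}((0,T);L_q(\partial\Omega))\cap W_p^1((0,T);W_q^{2-j-1/q}(\partial\Omega)),\\
h_\ell\in F_{rs}^{1-\ell/2-1/2s}((0,T);L_s(\partial\Omega))\cap L_r((0,T);W_s^{2-\ell-1/s}(\partial\Omega)),
\end{gather*}
and if $\cB_ju_0=g_j(0)$, $\cB_ju_1=\partial_tg_j(0)$ in case $1-j/2-1/2q>1/p$, and $\cB_\ell\theta_0=h_\ell(0)$ in case $1-\ell/2-1/2s>1/r$. Put
\[
N=\|u_0\|_{W_q^2}+\|u_1\|_{B_{qp}^{2-2/p}}+\|g_j\|_{Y_j}.
\]
By \cite[Lemmas 2.1 and 2.2]{Wil}, which rest on \cite{DHP}, the acoustic data are the traces of some $\bar u\in\E_1^u$ with $\|\bar u\|_{\E_1^u}\le CN$, and the thermal problem with $\beta=0$ has a unique solution $\theta^*\in\E_1^\theta$. Without \eqref{eq:old}, this background temperature $\theta^*$ may be discontinuous and unbounded. Our hypothesis on the coefficients is the following.
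\begin{itemize}
\item[(H)] $c,b,k\in C^1(\R)$ and $b\ge b_0>0$. The values of $\theta^*$ lie in an interval $I\subseteq\R$ such that $c,b,k,c',b',k'$ are bounded on $I+[-K,K]$ for each $K>0$.
\end{itemize}
If $\theta^*$ is bounded, the second sentence is no restriction. If the coefficients are bounded and Lipschitz, one can take $I=\R$.

Write $\Omega_R(x)=\Omega\cap B_R(x)$, $\cD v=|v_t|+|\nabla^2v|$ and $W_2^{1,2}=W_2^1(L_2)\cap L_2(W_2^2)$. We use the Morrey norms
\[
|F|_\mu=\sup_{x\in\overline\Omega,\ 0<R\le1}R^{\mu-d/2}\|F\|_{L_2(\Omega_R(x))},\qquad
\|f\|_{\cM_\mu(\tau)}=\big|\,\|f\|_{L_2(0,\tau)}\big|_\mu,
\]
and the Banach spaces
\[
\V_\mu(\tau)=\{v\in W_2^{1,2}((0,\tau)\times\Omega):\cD v\in\cM_\mu(\tau)\},\qquad
\U_\mu(\tau)=\{u:u,u_t\in\V_\mu(\tau)\}.
\]
They increase with $\mu$, and $\E_1^u\hookrightarrow\U_\mu(T)$ if $p,q\ge2$ and $\mu\ge d/q$. A \emph{solution on $(0,\tau)$} is a pair $(u,\theta)$ such that
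\begin{itemize}
\item $u\in\U_\mu(\tau)$ for some $\mu\in(1,2)$, and $u$ has the data $(g_j,u_0,u_1)$;
\item $\theta-\theta^*\in W_2^{1,2}$ has zero initial and boundary data;
\item both equations hold a.e., and $\operatorname{ess\,inf}\,(1-2k(\theta)u)>0$.
\end{itemize}

Section \ref{sec:lin} contains the linear theory. In Section \ref{sec:proof} we derive from it our main result.

\begin{theorem}\label{thm:main}
Let $p,q\in[2,\infty)$ with $d/q<2$, and let $r,s\in(1,\infty)$. Suppose that the data are admissible and that \textup{(H)} holds.
\begin{enumerate}
\item[(a)] There are $\delta,C>0$ and $\mu\in(1,2)$, depending only on $T,\Omega,p,q,I$ and the coefficients in \eqref{eq:WP}, such that for $N\le\delta$ there is a unique solution on $(0,T)$, and
\[
\|u\|_{\U_\mu(T)}+\|u\|_\infty+\|\theta-\theta^*\|_\infty\le CN.
\]
In these norms, it depends Lipschitz continuously on the acoustic data and on $\theta^*$, where differences of background temperatures are measured in $L_\infty$. The dependence is $C^1$ if $I$ is bounded.
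\item[(b)] Let $N$ be arbitrary, and suppose that $1-2k(\theta^*)u_0$ has a positive essential infimum on $(0,\tau_0)\times\Omega$ for some $\tau_0>0$. Then there is a largest $T_+\in(0,T]$ such that a solution exists on $(0,\tau)$ for every $\tau<T_+$. This solution is unique.
\item[(c)] For every solution on $(0,\tau)$, the functions $u$ and $\theta-\theta^*$ are continuous on $[0,\tau]\times\overline\Omega$. If $\theta^*$ is continuous there, then $u\in\E_1^u$. If
\begin{equation}\label{eq:Q}
\frac2p+\frac dq<2+\frac1r+\frac d{2s},
\end{equation}
then $\theta\in\E_1^\theta$. Both spaces are taken over $(0,\tau)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{eq:Q} is the one imposed for the quadratic heat source in \cite[Remark 1.2]{Wil}. It holds automatically when \eqref{eq:old} fails. Thus, for $p,q\ge2$ and this source, Theorem \ref{thm:main} contains Wilke's theorem and extends it to all remaining $r,s$. For discontinuous $\theta^*$ we do not claim that $u\in\E_1^u$, except when $p=q=2$, where $\U_\mu(T)\subset\E_1^u$.
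\end{remark}

\begin{corollary}
Let $d\le3$, and let $c,b,k\in C^1(\R)$ be bounded and Lipschitz with $b\ge b_0>0$. There is $\delta>0$ such that, for $p=q=2$, all $r,s$ satisfying \eqref{eq:Q} and all admissible data with $N\le\delta$, problem \eqref{eq:WP} has a unique solution, and this solution lies in $\E_1^u\times\E_1^\theta$.
\end{corollary}

Section \ref{sec:cont} treats continuation. For continuous $\theta^*$, Theorem \ref{thm:cont} says that a solution persists as long as $u$, $\theta$ and $(1-2k(\theta)u)^{-1}$ stay bounded. If $c,b,k$ have finite limits at $+\infty$, the bound on $\theta$ is not needed. For comparison, Boudjeriou and Winkler \cite{BW} solve a class of isothermal equations locally for smooth non-degenerate data, with a criterion that involves a $W_p^1$-norm of $u_t$. Winkler \cite{Win} obtains a criterion in terms of $\|\theta\|_\infty$ for a thermoviscoelastic system in divergence form. In both works the ratio $c^2/b$ is constant, so the substitution $u_t+(c^2/b)u$ removes the term $\Delta u$. This is not possible in \eqref{eq:WP}.

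In Section \ref{sec:range} we ask for which $p,q\in(1,\infty)$ smallness of $N$ controls the solution uniformly in the thermal data. For $g_j=0$ and $d,q\ge2$, Theorem \ref{thm:range} shows that the range is
\begin{equation}\label{eq:range}
\frac dq<2,\qquad\frac2p+\frac dq<3,\qquad\frac1p+\frac1q<1,
\end{equation}
up to equality in the last two conditions. Outside the closure of this range the property fails for $q<2$ as well. In particular, for $p=q$ and $d\ge2$, the conditions $p\ge2$ and $p>d/2$ of Theorem \ref{thm:main}(a) are necessary. We leave open the remaining endpoints, the part of \eqref{eq:range} with $q<2$ (which is empty for $d\ge4$), sharpness for $d=1$, and inhomogeneous boundary data with $p<2$.

The linear theory combines the $L_2$-estimate known from equations of Cordes type \cite{MPS} with the Krylov--Safonov theorem \cite{KS}, through Campanato's iteration \cite{Cam}. Related H\"older estimates for a rough scalar coefficient, for solutions increasing in time, are proved in \cite{BDD}.

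\subsection{Notations}
Fix $R_0\le1$ so small that $\Omega_R(x)$ is star-shaped with respect to a ball of radius $R/8$ whenever $x\in\overline\Omega$ and $R\le4R_0$. Poincar\'e's inequalities then hold uniformly on these sets. We put
\[
P_R(t,x)=(t-R^2,t)\times\Omega_R(x),\qquad
\langle f\rangle_R(t,x)=\Big(\fint_{P_R(t,x)}f^2\Big)^{1/2},\qquad Jw(t)=\int_0^tw.
\]
In ${}_0W_2^{1,2}$ and ${}_0\V_\mu$, the subscript means $w(0)=0$ and $\cB_jw=0$, and we set ${}_0\U_\mu=J\,{}_0\V_\mu$. Such functions, and all right-hand sides, are extended by zero to $t<0$. Even reflection at $t=\tau$ extends ${}_0\V_\mu(\tau)$ to ${}_0\V_\mu(T)$ with a bound independent of $\tau$. Hence every solution $u$ on $(0,\tau)$ extends to a function in $\U_\mu(T)$ with the same data.

\section{Maximal regularity for measurable coefficients}\label{sec:lin}

In this section $a=a(t,x)$ is measurable, $0<\nu\le a\le1/\nu$, and $\tau\le T$. Constants depend on $a$ only through $\nu$, and they do not depend on $\tau$.

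\begin{lemma}\label{lem:L2}
Let $f\in L_2((0,\tau)\times\Omega)$ and $w_0\in W_2^2(\Omega)$ with $\cB_jw_0=0$. The problem $w_t-a\Delta w=f$, $\cB_jw=0$, $w(0)=w_0$ has a unique solution in $W_2^{1,2}$. It satisfies
\[
\|w_t\|_2+\|\Delta w\|_2\le C(\|f\|_2+\|\nabla w_0\|_2),\qquad w(t)\le\|w_0^+\|_\infty+t\|f^+\|_\infty.
\]
\end{lemma}

\begin{proof}
Multiplication by $-\Delta w$ gives the first estimate. Elliptic regularity and the method of continuity, starting from $a=1$, give unique solvability. For smooth $a$, the second estimate is the weak maximum principle. In general, take smooth $a_n\to a$ a.e.\ with the same bounds. The corresponding solutions converge to $w$ by the first estimate, because $(a_n-a)\Delta w\to0$ in $L_2$.
\end{proof}

Define $e_R(t,x)=\min_\lambda\langle w-\lambda\rangle_R(t,x)$. Here $\lambda$ ranges over $\R$ if $j=1$ or $B_R(x)\subset\Omega$, and $\lambda=0$ otherwise. A constant allowed for one radius is allowed for all smaller ones.

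\begin{lemma}\label{lem:loc}
There is $\gamma=\gamma(\nu,\Omega)\in(0,1)$ with the following property. Let $R\le R_0$, let $w\in W_2^{1,2}(P_R(t,x))$ satisfy $\cB_jw=0$ on $\partial\Omega\cap B_R(x)$, and put $f=w_t-a\Delta w$. Then, at $(t,x)$,
\begin{align}
\langle\cD w\rangle_{R/2}&\le CR^{-2}e_R+C\langle f\rangle_R,\label{eq:cacc}\\
e_{\sigma R}&\le C\sigma^\gamma e_R+C\sigma^{-1-d/2}R^2\langle f\rangle_R,\qquad0<\sigma\le1.\label{eq:decay}
\end{align}
\end{lemma}

\begin{proof}
After subtracting the minimizing constant, we have $e_R=\langle w\rangle_R$. Let $\zeta$ be a cut-off that equals $1$ on $P_{3R/4}$, vanishes near the bottom of $P_R$ and near $\partial B_R(x)$, and satisfies $|\zeta_t|+|\nabla\zeta|^2\le CR^{-2}$. Multiplying the equation by $\zeta^4w_t/a$, integrating by parts and using the equation once more, we get
\[
\|\zeta^2w_t\|_2+\|\zeta^2\Delta w\|_2\le C\|f\|_2+CR^{-1}\|\zeta\nabla w\|_2.
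\]
Moreover, $\|\zeta\nabla w\|_2^2\le2\|w\|_2\|\zeta^2\Delta w\|_2+CR^{-2}\|w\|_2^2$. Absorption and the local $W_2^2$-estimate for the Laplacian yield \eqref{eq:cacc}.

For \eqref{eq:decay} we may assume that $\sigma$ is small. We may also assume that $a$ is smooth, since $w_t-a_n\Delta w\to f$ in $L_2$. By Lemma \ref{lem:L2}, solve $z_t-a\Delta z=f1_{P_R}$ on $(t-R^2,t)\times\Omega$ with zero data. Then $\langle z\rangle_R\le CR^2\langle f\rangle_R$. The function $h=w-z$ solves the homogeneous problem in $P_R$, and by $L_p$-regularity it is locally of class $W_{d+1}^{1,2}$ up to $\partial\Omega$. We claim that
\begin{equation}\label{eq:KS}
\operatorname*{osc}_{P_{\sigma R}}h\le C\sigma^\gamma\langle h\rangle_R.
\end{equation}
For interior cylinders, this is the Krylov--Safonov H\"older estimate combined with the local maximum principle. It holds for all uniformly parabolic equations $h_t=a^{ik}\partial_{ik}h+a^i\partial_ih$ with bounded measurable coefficients \cite{KS}, \cite[Chapter VII]{Lie}.

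Near the boundary, write $\partial\Omega$ as the graph of $\phi\in C^2$, with inner normal $n$. With a mollifier $\varphi$, use the chart
\[
y\mapsto(y',\phi(y'))+y_d\int n(y'-y_d\xi)\varphi(\xi)\,d\xi.
\]
It is of class $C^2$ and turns the normal derivative into $\partial_{y_d}$. Odd reflection for $j=0$, and even reflection for $j=1$, now reduce \eqref{eq:KS} to the interior case.

If only $\lambda=0$ is allowed at radius $\sigma R$, then $h$ vanishes at some point of $\overline{P_{\sigma R}}$. In all cases, therefore, $e_{\sigma R}\le\operatorname{osc}_{P_{\sigma R}}h+\langle z\rangle_{\sigma R}$, and \eqref{eq:decay} follows.
\end{proof}

We need the Morrey norm at a variable scale $\rho\le R_0$. Let $d\pi=\rho^{-2}e^{(t-\tau)/\rho^2}dt$, which is a probability measure on $(-\infty,\tau)$, and set
\[
A_R(f,x)=\Big(\int_{-\infty}^\tau\fint_{\Omega_R(x)}f^2\,dy\,d\pi\Big)^{1/2},\qquad
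[f]_{\rho,\tau}=\sup_{x\in\overline\Omega,\ R\le\rho}(R/\rho)^\mu A_R(f,x).
\]
For functions vanishing for $t<0$ we have
\begin{equation}\label{eq:norms}
[f]_{\rho,\tau}\le C\rho^{-1-\mu}\|f\|_{\cM_\mu(\tau)},\quad
\|f\|_{\cM_\mu(\tau)}\le C_{\rho,T}[f]_{\rho,\tau},\quad
[Jf]_{\rho,\tau}\le\int_0^\tau[f]_{\rho,t}\,dt.
\end{equation}
The last inequality is Minkowski's, applied to $Jf=\int_0^\tau f(\cdot-t')\,dt'$.

\begin{lemma}\label{lem:morrey}
Let $2-\gamma<\mu<2$, $w\in{}_0W_2^{1,2}((0,\tau)\times\Omega)$ and $f=w_t-a\Delta w$. With $C$ independent of $\rho\le R_0$, and with $R_i=2^{-i}\rho$,
\begin{align}
[\cD w]_{\rho,\tau}&\le C[f]_{\rho,\tau}+C\rho^{-2}\sup_xA_\rho(w,x),\label{eq:morrey}\\
|w|&\le C\langle w\rangle_\rho+C\rho^2\langle f\rangle_\rho+C\sum_{i\ge1}R_i^2\langle f\rangle_{R_i}\quad\text{a.e.}\label{eq:point}
\end{align}
\end{lemma}

\begin{proof}
Choose $\sigma$, a power of $1/2$, so small that \eqref{eq:decay} gives
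\begin{equation}\label{eq:rec}
e_{\sigma R}\le\tfrac12\sigma^{2-\mu}e_R+CR^2\langle f\rangle_R.
\end{equation}
Fix $x$. For a function $g$ of time, put $\|g\|_{(R)}^2=\int_{-\infty}^\tau g^2\,d\pi+(R/\rho)^2g(\tau)^2$. This is non-decreasing in $R$. Fubini's theorem shows that
\begin{equation}\label{eq:fub}
C^{-1}A_R(f,x)\le\|\langle f\rangle_R(\cdot,x)\|_{(R)}\le CA_R(f,x),\qquad R\le4\rho,
\end{equation}
for every $f$; the term at $\tau$ accounts for the layer $\tau-R^2<t<\tau$. By \eqref{eq:rec}, the quantity $G(R)=R^{-2}(R/\rho)^\mu\|e_R\|_{(R)}$ satisfies $G(\sigma R)\le G(R)/2+C[f]_{\rho,\tau}$. Hence
\[
G(\sigma^i\rho)\le G(\rho)+2C[f]_{\rho,\tau},\qquad G(\rho)\le C\rho^{-2}A_\rho(w,x).
\]
By \eqref{eq:cacc} and \eqref{eq:fub}, this bounds $(R/\rho)^\mu A_R(\cD w,x)$ for $R=\sigma^i\rho/2$. Every $R\le\rho/2$ is comparable to such a radius, and radii in $(\rho/2,\rho]$ are handled by covering. This proves \eqref{eq:morrey}.

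Summing \eqref{eq:rec} at a fixed $(t,x)$ bounds $\sum_ie_{\sigma^i\rho}$ by the right-hand side of \eqref{eq:point}. The minimizing constants satisfy $|\lambda_0|\le\langle w\rangle_\rho$ and $|\lambda_{i+1}-\lambda_i|\le Ce_{\sigma^i\rho}$. At interior Lebesgue points they converge to $w(t,x)$, which gives \eqref{eq:point}.
\end{proof}

\begin{proposition}\label{prop:MR}
Let $2-\gamma<\mu<2$, and let $\tilde a$ be measurable with $|\tilde a|\le1/\nu$. Then
\[
z\mapsto z_{tt}-a\Delta z_t-\tilde a\Delta z
\]
is an isomorphism from ${}_0\U_\mu(\tau)$ onto $\cM_\mu(\tau)$. The norm of its inverse is bounded in terms of $\nu,\mu,\Omega$ and $T$.
\end{proposition}

\begin{proof}
For $\tilde a=0$, apply Lemma \ref{lem:L2} and \eqref{eq:morrey} with $\rho=R_0$ to $w=z_t$. The last term in \eqref{eq:morrey} is at most $C\|w\|_2\le C\|f\|_2$. Write $w=Sf$. The general problem reads $(1-\tilde aJ\Delta S)\tilde f=f$, with $z=JS\tilde f$. By \eqref{eq:norms},
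\[
[\tilde aJ\Delta S\tilde f]_{R_0,t}\le C\int_0^t[\tilde f]_{R_0,t'}\,dt',\qquad t\le\tau.
\]
The $n$-th power of $\tilde aJ\Delta S$ thus has norm at most $(CT)^n/n!$, and the Neumann series converges.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\cH f$ denote the solution of $\vartheta_t-\kappa\Delta\vartheta+m\vartheta=\beta f$, $\cB_\ell\vartheta=0$, $\vartheta(0)=0$. The next lemma shows that $\mu<2$ suffices to control all nonlinear terms.

\begin{lemma}\label{lem:emb}
Let $1<\mu<2$. Then $\U_\mu(T)\hookrightarrow C([0,T]\times\overline\Omega)$. For $v,v'$ in the unit ball of $\V_\mu(T)$ and $0\le t_0<t_0+\tau\le T$, the following hold.
\begin{enumerate}
\item[(i)] $\|v(\cdot,x)\|_{L_2(0,T)}\le C$ for a.e.\ $x$, and $\|vv'\|_{\cM_{\mu/2}(T)}\le C$.
\item[(ii)] $\cH(vv')\in C([0,T]\times\overline\Omega)$, and $\|\cH(1_{(t_0,t_0+\tau)}vv')\|_\infty\le C\tau^{1-\mu/2}$.
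\item[(iii)] If $v'=0$ for $t\le t_0$, then $\|vv'\|_{\cM_\mu(t_0+\tau)}\le C\tau^{1/2}$, and $|Jv'|\le C\tau^{1/2}$ for $t\le t_0+\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\|\phi\|_{L_2(0,T)}\le1$, then $v_\phi=\int_0^Tv\phi\,dt$ satisfies $\|v_\phi\|_2+|\nabla^2v_\phi|_\mu\le C$. By the Morrey--Campanato embedding, $v_\phi$ is bounded in $C^{2-\mu}(\overline\Omega)$. Taking a countable dense set of $\phi$ gives the first claim of (i). Taking indicator functions shows that $Jv$ is bounded and H\"older continuous. The embedding of $\U_\mu$ follows from $u=u(0)+Ju_t$ and $Tu(0)=Ju(T)-\int_0^TJu_t\,dt$.

Let $v^\sharp(x)=\sup_t|v(t,x)|$. Since $(v^\sharp)^2\le C\|v\|_{L_2(0,T)}\|v\|_{W_2^1(0,T)}$, we have
\[
\int_{\Omega_R(x)}(v^\sharp)^2\le CR^{d-\mu}.
\]
Together with $\|vv'\|_{L_2(0,T)}\le Cv^\sharp$, this completes (i).

The kernel of $\cH$ is non-negative, continuous up to the boundary for positive times, and bounded by $C(\sqrt t+|x-y|)^{-d}$ for $t\le T$, by the Gaussian bounds in \cite[Chapter 3]{Dav}. Summing over dyadic radii $R\le C$, we obtain
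\[
|\cH(1_{(t_0,t_0+\tau)}vv')|\le C\sum_RR^{-d}\min\{R^2,\tau\}\int_{\Omega_R(x)}v^\sharp(v')^\sharp\le C\tau^{1-\mu/2}.
\]
In particular, the part of the Duhamel integral over $(t-\tau,t)$ is uniformly small, which gives continuity. Finally, (iii) follows from (i) and the bound $|v'(t,x)|\le\tau^{1/2}\|v'_t(\cdot,x)\|_{L_2(0,T)}$ for $t\le t_0+\tau$.
\end{proof}

We shall also use that, uniformly in $t$,
\begin{equation}\label{eq:abs}
\lim_{\tau\to0}\|1_{(t,t+\tau)}f\|_{\cM_\mu(T)}=0\qquad\text{if }f\in\cM_{\mu'}(T),\ \mu'<\mu.
\end{equation}
Indeed, radii $R\le\eps$ contribute $O(\eps^{\mu-\mu'})$, and the others at most $C_\eps\|1_{(t,t+\tau)}f\|_2$.

Put $\theta[u]=\theta^*+\cH(u_t^2)$ and
\begin{gather*}
\cL[u]z=(1-2k(\theta[u])u)z_{tt}-b(\theta[u])\Delta z_t-c^2(\theta[u])\Delta z,\\
\cF(u)=\cL[u]u-2k(\theta[u])u_t^2,\qquad
\mathsf d(u,u')=\|u-u'\|_\infty+\|\theta[u]-\theta[u']\|_\infty.
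\end{gather*}
We have to solve $\cF(u)=0$ in $\bar u+{}_0\U_\mu$. Let $u,u',\tilde u$ lie in a bounded subset of $\U_\mu(T)$. By (H) and Lemma \ref{lem:emb}, on any interval $(0,\tau)$,
\begin{multline}\label{eq:diff}
\|\cF(u)-\cF(u')-\cL[\tilde u](u-u')\|_{\cM_\mu}\\
\le C\mathsf d(u,\tilde u)\|u-u'\|_{\U_\mu}+C\mathsf d(u,u')\|u'\|_{\U_\mu(T)}+C\|u_t^2-(u_t')^2\|_{\cM_\mu}.
\end{multline}
The constant depends on $\theta^*$ only through $I$.

\subsection*{Small data}
Proposition \ref{prop:MR} applies to $\cL[0]$, with $\nu$ determined by $b_0$ and the bounds of $b,c$ on $I$. Fix $\mu$ with
\begin{equation}\label{eq:mu}
\max\{d/q,2-\gamma\}<\mu<2.
\end{equation}
For $\tilde u=0$ and $\|u\|_{\U_\mu},\|u'\|_{\U_\mu}\le\varrho\le1$, the right-hand side of \eqref{eq:diff} is at most $C\varrho\|u-u'\|_{\U_\mu}$. Also, $\|\cF(\bar u)\|_{\cM_\mu}\le CN$ for $N\le1$. Choose $\varrho$ small and then $\delta$ small. For $N\le\delta$, the map
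\[
z\mapsto z-\cL[0]^{-1}\cF(\bar u+z)
\]
sends the ball of radius $\varrho/2$ in ${}_0\U_\mu(T)$ into itself and has Lipschitz constant at most $1/2$. Its fixed point gives $u=\bar u+z$ with the asserted estimate and with $1-2k(\theta)u\ge1/2$.

The map is Lipschitz in $\bar u$ and $\theta^*$. If $I$ is bounded, it is $C^1$, since $c',b',k'$ are uniformly continuous on bounded sets. The fixed point inherits these properties. This proves (a), apart from uniqueness.

\subsection*{Large data and uniqueness}

\begin{lemma}\label{lem:step}
Let $0\le t_0<T$, and let $\tilde u\in\U_{\mu'}(T)$, $1<\mu'<2$, have the prescribed acoustic data. Suppose that $\cF(\tilde u)=0$ on $(0,t_0)$, and that $1-2k(\theta[\tilde u])\tilde u\ge\eta>0$ on $(0,t_1)\times\Omega$ for some $t_1>t_0$. Then, for small $\tau$, there is a solution on $(0,t_0+\tau)$ with $u=\tilde u$ on $(0,t_0)$.
\end{lemma}

\begin{proof}
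Choose $\mu\in(\mu',2)$ so that Proposition \ref{prop:MR} applies to $\cL[\tilde u]$, divided by its leading coefficient, on $(0,t_1)$. Consider the unit ball of
\[
\{z\in{}_0\U_\mu(t_0+\tau):z=0\text{ for }t\le t_0\}.
\]
For $u=\tilde u+z$ and $u'=\tilde u+z'$ with $z,z'$ in this ball, Lemma \ref{lem:emb}(ii),(iii) bound the right-hand side of \eqref{eq:diff} by $C\tau^{1-\mu/2}\|z-z'\|_{\U_\mu}$. By \eqref{eq:abs}, $\|\cF(\tilde u)\|_{\cM_\mu(t_0+\tau)}\to0$ as $\tau\to0$. By uniqueness in Proposition \ref{prop:MR}, $\cL[\tilde u]^{-1}$ preserves vanishing on $(0,t_0)$. Hence $z\mapsto z-\cL[\tilde u]^{-1}\cF(\tilde u+z)$ is a contraction of the ball for small $\tau$. The fixed point is non-degenerate, since $\mathsf d(u,\tilde u)\le C\tau^{1-\mu/2}$.
\end{proof}

The functions $\bar u$ and $\cH(\bar u_t^2)$ are continuous, with initial values $u_0$ and $0$. Under the hypothesis of (b), the lemma therefore applies with $t_0=0$ and $\tilde u=\bar u$.

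If two solutions $u,u'$ agree up to time $t_0\ge0$, take $\tilde u=u$ in \eqref{eq:diff}. For $\mu$ close to $2$ this gives
\[
\|u-u'\|_{\U_\mu(t_0+\tau)}\le C\tau^{1-\mu/2}\|u-u'\|_{\U_\mu(t_0+\tau)},
\]
so they agree beyond $t_0$. This proves uniqueness and completes (a) and (b).

\subsection*{Regularity}
The continuity statement in (c) is part of Lemma \ref{lem:emb}. Given a solution, put
\[
\alpha=1-2k(\theta)u,\qquad a=b(\theta)/\alpha,\qquad\tilde a=c^2(\theta)/\alpha,\qquad w=u_t-\bar u_t.
\]
Then
\begin{equation}\label{eq:frozen}
u_{tt}-a\Delta u_t-\tilde a\Delta u=2k(\theta)u_t^2/\alpha.
\end{equation}
The right-hand side lies in $\cM_1$ by Lemma \ref{lem:emb}(i). Proposition \ref{prop:MR}, applied to $u-\bar u$, shows that $u\in\U_\mu$ for \emph{every} $\mu$ satisfying \eqref{eq:mu}, with the $\gamma$ that belongs to the bounds of $a$. Moreover,
\begin{equation}\label{eq:w}
|w_t-a\Delta w|\le C(w^2+|J\Delta w|+F),\qquad F=\cD\bar u_t+|\Delta\bar u|+\bar u_t^2.
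\end{equation}
Set $\chi=(2/p-1/r)_++(d/q-d/2s)_+$. Since $2/p$ and $d/q$ are less than $2$, condition \eqref{eq:Q} means $\chi<2$. In that case $\bar u_t\in L_{2r}(L_{2s})$ by the parabolic Sobolev embedding. The pair $(r,s)=(p,q)$ always satisfies \eqref{eq:Q}, so $F\in L_p(L_q)$.

Assume \eqref{eq:Q} and insert \eqref{eq:w} into \eqref{eq:point}, with $\rho=R_0$. We have
\[
\langle w^2\rangle_R\le CR^{-1-\mu/2},\qquad\langle J\Delta w\rangle_R\le CR^{-\mu},\qquad
\|\langle F\rangle_R\|_{L_{2r}(L_{2s})}\le CR^{-\chi}.
\]
The first bound comes from Lemma \ref{lem:emb}(i), the second from $|J\Delta w|\le T^{1/2}\|\Delta w\|_{L_2(0,\tau)}$, and the third from Young's convolution inequality for $F^2\in L_{p/2}(L_{q/2})$. All three exponents exceed $-2$, so the series in \eqref{eq:point} converges in $L_{2r}(L_{2s})$. Thus $u_t^2\in L_r(L_s)$, and $\theta\in\E_1^\theta$ by maximal regularity for the heat equation.

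In particular, $u_t^2\in L_p(L_q)$ for every solution. If $\theta^*$ is continuous, so are $a$ and $\tilde a$. For continuous coefficients, admissible data and a right-hand side in $L_p(L_q)$, the linear problem \eqref{eq:frozen} has a solution in $\E_1^u$ \cite[Lemma 2.2]{Wil}. It equals $u$ by Proposition \ref{prop:MR}. Theorem \ref{thm:main} is proved. \qed

\begin{remark}
The existence proof in (a) uses only that $u\mapsto\theta[u]-\theta^*$ is Lipschitz from the unit ball of $\U_\mu(T)$ to $L_\infty$ and vanishes at $0$. It gives a unique small solution for every heat source with this property. By Lemma \ref{lem:emb}(i), this includes the averaged source $T^{-1}\int_0^Tu_t^2\,dt$ of \cite[Remark 1.2]{Wil}.
\end{remark}

\section{Continuation of large solutions}\label{sec:cont}

\begin{theorem}\label{thm:cont}
In the situation of Theorem \ref{thm:main}\textup{(b)}, let $u$ and $(1-2k(\theta)u)^{-1}$ be bounded on $(0,T_+)\times\Omega$. Assume in addition one of the following:
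\begin{enumerate}
\item[(i)] $\theta-\theta^*$ is bounded on $(0,T_+)\times\Omega$;
\item[(ii)] $\theta^*$ is bounded from below, and $c,b,k$ have finite limits at $+\infty$.
\end{enumerate}
Then $(u,\theta)$ is a solution on the whole interval $(0,T_+)$. If moreover $\theta^*$ is continuous on $(0,T]\times\overline\Omega$, or if $k$ is constant, then $T_+=T$.
\end{theorem}

Note that $\theta\ge\theta^*$. In both cases, therefore, \eqref{eq:w} holds on $(0,T_+)$ with fixed $C$ and $\nu$. We fix $\mu$ as in \eqref{eq:mu}, so that $w\in{}_0\V_\mu(\tau)$ for every $\tau<T_+$. The term $w^2$ will be controlled by
\[
\omega(\rho,\tau)=\sup\Big\{R^2\fint_{P_R(t,y)}|w|:\ R\le\rho,\ t\le\tau,\ B_{2R}(y)\subset\Omega\Big\}.
\]
By Lemma \ref{lem:emb}(i), $\omega(\rho,\tau)\le C(\tau)\rho$ for each $\tau<T_+$.

\begin{lemma}\label{lem:eps}
There are $\eps,C>0$ such that, for $\rho\le R_0$ and $\tau<T_+$,
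\[
\omega(\rho,\tau)\le\eps\quad\Longrightarrow\quad[\cD w]_{\rho,\tau}+[w^2]_{\rho,\tau}+[J\Delta w]_{\rho,\tau}\le C\rho^{-4}.
\]
\end{lemma}

\begin{proof}
We first follow Hedberg \cite{Hed}. Write $\omega=\omega(\rho,\tau)$ and $M(t,x)=\sup_{R\le\rho}\fint_{P_R(t,x)}\cD w$. By Poincar\'e's inequality, there are affine functions $\mathsf p_R$ of the space variable with $\fint_{P_R}|w-\mathsf p_R|\le CR^2M$. Telescoping gives $|w(t,x)-\mathsf p_R(x)|\le CR^2M$ a.e. The set $P_R$ contains a cylinder of radius $R/16$ that is allowed in the definition of $\omega$, so $|\mathsf p_R(x)|\le CR^2M+C\omega R^{-2}$. Choosing $R=\min\{\rho,(\omega/M)^{1/4}\}$, we find
\[
w^2\le C\omega M+C\omega^2\rho^{-4}.
\]

Next, $[M]_{\rho,\tau}\le C[\cD w]_{\rho,\tau}$, by the argument of \cite{CF}. To estimate $A_R(M,x_0)$, split the supremum at radius $R$. The smaller radii contribute at most $CA_{2R}(\cD w,x_0)$, by the Hardy--Littlewood theorem on time slabs of length $\rho^2$. The larger radii are dominated by $C\sum_{R\le2^iR\le4\rho}\langle\cD w\rangle_{2^iR}(t,x_0)$. By \eqref{eq:fub} and a geometric series, they contribute at most $C(R/\rho)^{-\mu}[\cD w]_{\rho,\tau}$.

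Put $y(t)=[\cD w]_{\rho,t}$, which is bounded on $[0,\tau]$. We have shown that $[w^2]_{\rho,t}\le C\eps y(t)+C\rho^{-4}$ for $t\le\tau$. Now use \eqref{eq:morrey}, \eqref{eq:w}, \eqref{eq:norms} and $\rho^{-2}|w|\le w^2+\rho^{-4}$ to obtain
\[
y(t)\le C\eps y(t)+C\int_0^ty(t')\,dt'+C\rho^{-4}.
\]
For small $\eps$, Gronwall's lemma gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
It suffices to find $\rho\in(0,R_0]$ with
\begin{equation}\label{eq:goal}
\omega(\rho,\tau)\le\eps\qquad\text{for all }\tau<T_+.
\end{equation}
Then $u\in\U_\mu(T_+)$ by Lemma \ref{lem:eps} and \eqref{eq:norms}. If $T_+<T$, extend $u$ to $\tilde u\in\U_\mu(T)$. Under the last hypothesis of the theorem, $1-2k(\theta[\tilde u])\tilde u$ is continuous near $t=T_+$, and Lemma \ref{lem:step} contradicts the maximality of $T_+$.

\emph{Case} (i). Let $B_{2R}(y)\subset\Omega$ and $R\le1$. Test the equation for $\theta-\theta^*$ with a spatial cut-off for $B_R(y)$ in $B_{2R}(y)$. This gives
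\begin{equation}\label{eq:heat}
\int_{(t-R^2)_+}^t\int_{B_R(y)}u_t^2\le CR^d\|\theta-\theta^*\|_\infty.
\end{equation}
Together with Lemma \ref{lem:emb}(i) for $\bar u_t$, we get $\omega(\rho,\tau)\le C\rho$ uniformly in $\tau$.

\emph{Case} (ii). We use rescaling and a Liouville theorem, in the manner of \cite{PQS}. Suppose that \eqref{eq:goal} fails for every $\rho$.

\emph{Step 1: rescaling.} There are $\tau_n<T_+$ and $\rho_n\to0$ with $\omega(\rho_n,\tau_n)\le\eps<\omega(2\rho_n,\tau_n)$. Choose a cylinder with top centre $(t_n,x_n)$ that exhibits the second inequality. Its radius lies in $(\rho_n,2\rho_n]$. Extend $u$ by $u_0$ to negative times. For $t<0$, define
\[
(u_n,w_n,\theta_n)(t,x)=(u,\rho_n^2w,\theta)(t_n+\rho_n^2t,x_n+\rho_nx),\qquad v_n=\partial_tu_n.
\]
Along a subsequence, the rescaled initial times $-t_n/\rho_n^2$ converge in $[-\infty,0]$, and the rescaled domains converge locally in $C^2$ to a set $G$, which is $\R^d$ or a half-space.

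By Lemma \ref{lem:eps}, $w_n$ is locally bounded in $W_2^{1,2}\cap L_4$, up to the boundary and up to $t=0$. By \eqref{eq:norms}, the rescaled functions $\rho_n^4F$ tend to zero locally in $L_2$. In particular, $v_n-w_n\to0$ locally in $L_4$. We may therefore assume that $u_n\to U$ weak-$*$ in $L_\infty$, and that $w_n\to V$ locally, weakly in $W_2^{1,2}$ and strongly in $L_2$. Then $U_t=V$, and $V\not\equiv0$ by the choice of the cylinders. Flattening the boundaries by charts that converge to the identity in $C^2$ shows that $\cB_jV=0$ on $\partial G$.

\emph{Step 2: the limit has constant coefficients.} Let $t_*\in[-\infty,0)$ be the infimum of the times in the support of $V$. It is not smaller than the limit of the initial times. Given $t\in(t_*,0)$ and $x\in G$, choose $t'\in(t_*,t)$ and a ball $B\Subset G$ containing $x$ such that $V\not\equiv0$ on $(t',t)\times B$. The rescaled function $\rho_n^2(\theta-\theta^*)$ is non-negative and solves
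\[
\Theta_t-\kappa\Delta\Theta+m\rho_n^2\Theta=\beta v_n^2.
\]
Compare it with the solution on $(t',t)\times B$ that has zero initial and Dirichlet data. Since the Dirichlet heat kernel of $B$ is positive, its lower limit at $(t,x)$ is positive. As $\theta^*$ is bounded from below, $\theta_n\to+\infty$ a.e.\ in $(t_*,0)\times G$.

On compact subsets of this set we have, for large $n$,
\[
\partial_tv_n-k(\theta_n)\,\partial_t(2u_nv_n)-b(\theta_n)\Delta v_n=c^2(\theta_n)\,\rho_n^2\Delta u_n.
\]
The coefficients converge boundedly a.e.\ to constants $k_\infty$, $b_\infty>0$ and $c_\infty^2$. The functions they multiply are locally bounded in $L_2$, by Lemma \ref{lem:eps}. Since $u_n$ is bounded, $\rho_n^2\Delta u_n\to0$ weakly. With $A=1-2k_\infty U$, we obtain
\begin{equation}\label{eq:limit}
(AV)_t=b_\infty\Delta V,\qquad C^{-1}\le A\le C
\end{equation}
a.e.\ for $t_*<t<0$. For $t<t_*$ we have $V=0$ and $U(t)=U(t_*)$. Since $U$ and $V$ are absolutely continuous in time, \eqref{eq:limit} holds on all of $(-\infty,0)\times G$.

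\emph{Step 3: the Liouville argument.} For $L>0$, put
\[
Y_L(t)=U(t)-\frac1L\int_{-L}^0U(t')\,dt'=\frac1L\int_{-L}^0\int_{t'}^tV(t'')\,dt''\,dt'.
\]
These functions are uniformly bounded, lie locally in $W_2^{1,2}$, and satisfy $\cB_jY_L=0$ and $\partial_tY_L=V$. Integrating \eqref{eq:limit} and using $AV=(U-k_\infty U^2)_t$, we find
\[
|A\,\partial_tY_L-b_\infty\Delta Y_L|=\Big|\frac1L\int_{-L}^0AV\,dt'\Big|\le\frac CL.
\]
After an odd or even reflection we may assume $G=\R^d$. By scaling, the interior case of \eqref{eq:decay} holds for cylinders of any size. Applied to $Y_L$ at $(0,0)$, it gives
\[
e_{R'}\le C(R'/R)^\gamma+C(R,R')/L,\qquad R'<R.
\]
Let $L\to\infty$ and then $R\to\infty$. On each cylinder, $Y_L$ tends to zero in $L_2$ modulo constants. Hence $V=\partial_tY_L=0$, a contradiction.
\end{proof}

\begin{remark}
One cannot omit both (i) and (ii). Take $j=\ell=1$, a small $T_+<T$, and the spatially constant function
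\[
u(t)=-\big((T_+-t)/|\log(T_+-t)|\big)^{1/2}.
\]
Then $u_t$, $u_{tt}$ and $(u^2)_{tt}$ are positive, and $\int_0^{T_+}u_t^2\,dt=\infty$. The spatially constant temperature with $\theta_0=\theta_a$ therefore increases strictly to $+\infty$. The relation $k(\theta(t))=u_{tt}/(u^2)_{tt}$ defines a smooth positive $k$ on $[\theta_a,\infty)$, which we extend to $\R$. For this $k$ the temperature blows up, although $u$ is bounded and $1-2k(\theta)u\ge1$.
\end{remark}

\section{The range of the acoustic exponents}\label{sec:range}

In this section $g_j=0$. The initial data are regular enough for Theorem \ref{thm:main} to apply, but their size $N=\|u_0\|_{W_q^2}+\|u_1\|_{B_{qp}^{2-2/p}}$ is measured with general $p,q\in(1,\infty)$.

\begin{theorem}\label{thm:range}
\textup{(a)} Assume \eqref{eq:range}, $q\ge2$ and \textup{(H)}. There are $\delta,C>0$, depending on the thermal data only through $I$, such that for all $u_0,u_1\in W_q^2(\Omega)$ with $\cB_ju_0=\cB_ju_1=0$ and $N\le\delta$, the solution exists on $(0,T)$ and satisfies $\|u\|_\infty+\|\theta-\theta^*\|_\infty\le CN$.

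\textup{(b)} Let $d\ge2$, and suppose that $d/q\ge2$, or $2/p+d/q>3$, or $1/p+1/q>1$. There is a smooth $b>0$, constant near $+\infty$ and near $-\infty$, such that the following holds for $c^2=b$ and $k=1$. For every $\delta>0$ there are $u_0,u_1\in C_c^2(\Omega)$ with $N\le\delta$, and thermal data with $\theta^*\in C^\infty([0,T]\times\overline\Omega)$, for which no solution on $(0,T)$ satisfies $|u|\le1/4$ and $|\theta-\theta^*|\le1$.
\end{theorem}

For (a), only $p<2$ remains to be treated. The condition $1/p+1/q<1$ enters through the following linear estimate.

\begin{lemma}\label{lem:besov}
Assume \eqref{eq:range}, $p<2\le q$ and \eqref{eq:mu}, with $a$ as in Section \ref{sec:lin}. Let $u_1\in W_q^2(\Omega)$ with $\cB_ju_1=0$. The solution of $v_t=a\Delta v$, $\cB_jv=0$, $v(0)=u_1$ satisfies
\[
\|v\|_{L_2((0,T);L_\infty(\Omega))}+\Big|\,|u_1|+\int_0^T\cD v\,dt\Big|_\mu\le C\|u_1\|_{B_{qp}^{2-2/p}}.
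\]
\end{lemma}

\begin{proof}
Normalize the Besov norm to $1$. Let $\Delta$ carry the boundary condition $\cB_j$, and put $\bar v(t)=e^{t\Delta}u_1$. The semigroup characterization of the Besov norm gives $\|\cD\bar v(t)\|_q\le Ct^{-1/p}$.

Denote the solution operator of the lemma by $S(t)$. For $0<\tau\le T$, consider $(S(t)-1)(1-\tau\Delta)^{-1}$. Apply Lemma \ref{lem:L2} both to $S(t)\phi$ and to $S(t)\phi-\phi$; the latter has right-hand side $a\Delta\phi$. This bounds the norm of the operator by $C\min\{t/\tau,1\}$ on $L_\infty$, and by $C\min\{t/\tau,(t/\tau)^{1/2}\}$ on $L_2$. By the Riesz--Thorin theorem, its norm on $L_q$ is at most $C\min\{t/\tau,(t/\tau)^{1/q}\}$.

Let $\tau_i=2^{-i}T$, $\phi_0=\bar v(T)$ and $\phi_i=\bar v(\tau_i)-\bar v(\tau_{i-1})$. Then $u_1=\sum\phi_i$ in $W_q^2$, and $\|(1-\tau_i\Delta)\phi_i\|_q\le C\tau_i^{1-1/p}$. Since $1/q<1-1/p<1$, summation gives $\|v(t)-u_1\|_q\le Ct^{1-1/p}$. Hence $z=v-\bar v$ satisfies
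\[
\|z(t)\|_q\le Ct^{1-1/p},\qquad\|(z_t-a\Delta z)(t)\|_q\le Ct^{-1/p}.
\]
Inequality \eqref{eq:point} with $\rho=\min\{R_0,\sqrt{t/2}\}$ yields $\|z(t)\|_\infty\le Ct^{1-1/p-d/2q}$. Also, $\|\bar v_t(t)\|_\infty\le Ct^{-1/p-d/2q}$. As $1/p+d/2q<3/2$, both $z$ and $\bar v$ are bounded in $L_2(L_\infty)$.

Finally, let $\zeta_i(t)$ vanish for $t\le\tau_i/4$ and equal $1$ for $t\ge\tau_i/2$, with $|\zeta_i'|\le C/\tau_i$. The norm of $(\partial_t-a\Delta)(\zeta_iz)$ in $L_2((0,\tau_i);L_q)$ is at most $C\tau_i^{1/2-1/p}$. Proposition \ref{prop:MR} and the Cauchy--Schwarz inequality give
\[
\Big|\int_{\tau_i/2}^{\tau_i}\cD z\,dt\Big|_\mu\le C\tau_i^{1-1/p}.
\]
Sum over $i$, and note that $|u_1|+\int_0^T\cD\bar v\,dt$ is bounded in $L_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
(a) Choose $\eta\in(0,1]$ with $4\eta|k|\le1$ on $I+[-1,1]$. For small $N$ we have $|u_0|\le\eta/2$, and Theorem \ref{thm:main}(b), with the exponents $(2,q)$, provides a maximal solution. Consider an interval $(0,\tau)$, $\tau<T_+$, on which $|u|\le\eta$ and $\theta-\theta^*\le\eta$. There the coefficients of \eqref{eq:frozen} have bounds that depend on the thermal data only through $I$. Extend $a$ by $1$ to $(0,T)$, fix $\mu$ as in \eqref{eq:mu}, and let $v$ be as in Lemma \ref{lem:besov}. Then $z=u-u_0-Jv$ has zero data and solves
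\[
z_{tt}-a\Delta z_t-\tilde a\Delta z=\tilde a(\Delta u_0+J\Delta v)+2k(\theta)(v+z_t)^2/\alpha.
\]
Since $\sup_t|v|\le|u_1|+\int_0^T\cD v\,dt$, the lemma gives $\|v^2\|_{\cM_\mu}+\|\cH(v^2)\|_\infty\le CN^2$. By Proposition \ref{prop:MR} and Lemma \ref{lem:emb}, the function $y(t)=\|z\|_{\U_\mu(t)}$ satisfies
\[
y(t)\le C(N+N^2+y(t)^2),\qquad t\le\tau.
\]
Both $u$ and $Jv$ lie in $\U_{\mu'}(\tau)$ for some $\mu'<\mu$. By \eqref{eq:abs}, $y$ is continuous and $y(0+)=0$. For small $\delta$ it follows that $y\le CN$, and then
\[
\|u\|_\infty+\|\theta-\theta^*\|_\infty\le CN\le\eta/2
\]
on $(0,\tau)$. By continuity, this holds on $(0,T_+)$. Theorem \ref{thm:cont}(i) shows that we have a solution on $(0,T_+)$. If $T_+<T$, an extension $\tilde u$ satisfies $|\tilde u|\le\eta$ and $\cH(\tilde u_t^2)\le\eta$ slightly beyond $T_+$, and Lemma \ref{lem:step} gives a contradiction.

(b) If $d/q\ge2$, there are $u_0\in C_c^\infty(\Omega)$ with $\|u_0\|_\infty=1$ and arbitrarily small $W_q^2$-norm, which proves the claim.

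In the other two cases, let $0\in\Omega$ and $u_0=0$, and suppose that a solution with the stated bounds exists. Then $1/2\le\alpha\le3/2$, and $w=u_t+u$ satisfies
\[
w_t-a\Delta w=2u_t^2/\alpha+u_t\ge-1,\qquad\tfrac23b(\theta)\le a\le2b(\theta).
\]
Let $V\in C^{1,2}$ have compact support in $\Omega$ and satisfy $V_t\le a\Delta V$ for $t\le t_1$. If $u_1=AV(0)$ with a constant $A>0$, Lemma \ref{lem:L2} gives
\begin{equation}\label{eq:comp}
u_t+u\ge AV-t,\qquad t\le t_1.
\end{equation}
We shall use the function $\psi(x)=(1-|x|^2)_+^3$, which satisfies $\Delta\psi\ge-C\psi$ in every dimension, and the inequality $N\le C\|u_1\|_q^{1/p}\|u_1\|_{W_q^2}^{1-1/p}$.

\emph{The case $2/p+d/q>3$.} Take $b=1$, $\theta^*=\theta_a$ and $V=\eps^{-1}e^{-\lambda t/\eps^2}\psi(x/\eps)$, with a fixed large $\lambda$. Then $N\le CA\eps^{2/p+d/q-3}\to0$ as $\eps\to0$. For small $\eps$, \eqref{eq:comp} gives $u_t\ge A/(C\eps)$ on $(0,\eps^2/4)\times B_{\eps/2}(0)$. This contradicts \eqref{eq:heat} if $A$ is a sufficiently large constant.

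\emph{The case $1/p+1/q>1$.} We make the diffusion slow near a plane of codimension two and fast around it. Fix $0<\sigma<1/p+1/q-1$. Write $x=(y,x')\in\R^2\times\R^{d-2}$, $\tilde t=t+\eps^2$ and $\xi=|y|/\sqrt{\kappa\tilde t}$. Choose a smooth function $z$ on $[0,\infty)$, constant near $0$, with
\[
-1\le\xi z'(\xi)\le0,\qquad z(\xi)=3/\sigma-\log(\xi/3)\quad\text{for }\xi\ge1.
\]
It vanishes at $\Xi=3e^{3/\sigma}$. Put $\Phi=z_+^3$, $\Lambda=\Phi''+\Phi'/\xi$ and $V_0=\tilde t^{-\sigma}\Phi(\xi)$. For $\xi\le\Xi$,
\[
\tilde t^{1+\sigma}(\partial_tV_0-a\Delta V_0)\le-\sigma z^3+\tfrac32z^2-\frac a\kappa\Lambda.
\]
On $[1,\Xi]$ we have $\Lambda=6z/\xi^2\ge0$. On $[0,3]$ we have $z\ge3/\sigma$, so the first two terms sum to at most $-1$. Consequently $\partial_tV_0\le a\Delta V_0$, provided that
\begin{equation}\label{eq:need}
a\le\kappa/\max|\Lambda|\quad\text{for }\xi\le1,\qquad a\ge\kappa\Xi^2/\sigma\quad\text{for }3\le\xi\le\Xi.
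\end{equation}
Let $b=3\kappa\Xi^2/(2\sigma)$ on $(-\infty,\theta_a]$ and $b=\kappa/(2\max|\Lambda|)$ on $[\theta_a+1,\infty)$. Take
\[
\theta^*=\theta_a+Le^{-mt}\,\tilde t^{-2}(4-\xi^2)e^{-\xi^2/4}.
\]
This solves the Pennes equation without source, because $\tilde t^{-2}(4-\xi^2)e^{-\xi^2/4}$ is a multiple of the time derivative of the planar heat kernel. We use its traces as thermal data. For large $L$ and $\tilde t\le1$, we have $\theta^*\ge\theta_a+1$ where $\xi\le1$, and $\theta^*\le\theta_a-1$ where $3\le\xi\le\Xi$. As $0\le\theta-\theta^*\le1$, condition \eqref{eq:need} holds.

Set $V=e^{-\lambda t}\psi(x'/R)V_0$, omitting $\psi$ if $d=2$. Fix $R$ and $t_1$ small and then $\lambda$ large. For all $\eps^2\le t_1$, the function $V$ is a subsolution with compact support in $\Omega$ on $[0,t_1]$, and $V(t,0)\ge e^{-\lambda t_1}$. Integrating \eqref{eq:comp} and using the continuity of $u$, we get
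\[
u(t_1,0)\ge At_1e^{-(1+\lambda)t_1}-t_1^2.
\]
This exceeds $1/4$ for a constant $A$ independent of $\eps$, a contradiction. On the other hand,
\[
N\le CA\eps^{2(1/p+1/q-1-\sigma)}\to0\qquad\text{as }\eps\to0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} I.~Benabbas and B.~Said-Houari, Global existence and asymptotic behavior of the Westervelt--hyperbolic Pennes system, arXiv:2404.03920.

\bibitem{BW} T.~Boudjeriou and M.~Winkler, Global smooth behavior in Kuznetsov and Westervelt type viscous wave equations: A unifying approach covering $W^{1,q}$-small initial data, arXiv:2609.02795.

\bibitem{BDD} H.~Bouton, L.~Desvillettes and H.~Dietert, Global strong solutions for the triangular Shigesada--Kawasaki--Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions, arXiv:2503.08186.

\bibitem{Cam} S.~Campanato, Equazioni paraboliche del secondo ordine e spazi $\mathcal L^{2,\theta}(\Omega,\delta)$, \emph{Ann. Mat. Pura Appl.} 73 (1966).

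\bibitem{CNS} J.~Careaga, V.~Nikoli\'c and B.~Said-Houari, Westervelt-based modeling of ultrasound-enhanced drug delivery, arXiv:2412.07490.

\bibitem{CF} F.~Chiarenza and M.~Frasca, Morrey spaces and Hardy--Littlewood maximal function, \emph{Rend. Mat. Appl.} 7 (1987).

\bibitem{Dav} E.~B.~Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{DHP} R.~Denk, M.~Hieber and J.~Pr\"uss, Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, \emph{Math. Z.} 257 (2007).

\bibitem{DL} H.~Dong and Z.~Li, On one-space dimensional parabolic equations with measurable coefficients: Sobolev estimates and the Alexandrov maximum principle, arXiv:2609.25568.

\bibitem{Hed} L.~I.~Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972).

\bibitem{Kry} N.~V.~Krylov, On parabolic equations in one space dimension, \emph{Comm. Partial Differential Equations} 41 (2016).

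\bibitem{KS} N.~V.~Krylov and M.~V.~Safonov, A certain property of solutions of parabolic equations with measurable coefficients, \emph{Math. USSR Izv.} 16 (1981).

\bibitem{Lie} G.~M.~Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{MPS} A.~Maugeri, D.~K.~Palagachev and L.~G.~Softova, \emph{Elliptic and Parabolic Equations with Discontinuous Coefficients}, Wiley-VCH, 2000.

\bibitem{NS1} V.~Nikoli\'c and B.~Said-Houari, Local well-posedness of a coupled Westervelt--Pennes model of nonlinear ultrasonic heating, \emph{Nonlinearity} 35 (2022).

\bibitem{NS2} V.~Nikoli\'c and B.~Said-Houari, The Westervelt--Pennes model of nonlinear thermoacoustics: Global solvability and asymptotic behavior, \emph{J. Differential Equations} 336 (2022).

\bibitem{PQS} P.~Pol\'a\v cik, P.~Quittner and Ph.~Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems. II. Parabolic equations, \emph{Indiana Univ. Math. J.} 56 (2007).

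\bibitem{Wil} M.~Wilke, $L_p$-$L_q$-theory for a quasilinear non-isothermal Westervelt equation, \emph{Appl. Math. Optim.} 88 (2023). We refer to the version arXiv:2204.09630.

\bibitem{Win} M.~Winkler, Hotspot formation driven by temperature-dependent coefficients in one-dimensional thermoviscoelasticity, arXiv:2602.03997.

\end{thebibliography}

\end{document}
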